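\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\infty}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\td}{\tilde}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\DeclareMathOperator{\curl}{curl}
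\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Sharp spatial decay of Navier-Stokes flows\\ with discretely self-similar data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradshaw and Phelps proved algebraic spatial decay for discretely self-similar local energy solutions of the Navier-Stokes equations with data in $L^q_\loc(\R^3\setminus\{0\})$, $q>3$. We determine the decay for all discretely self-similar data in $L^2_\uloc$. We show that (1) a local energy solution decays outside a paraboloid if and only if the heat flow of its data does, and the two rates are then asymptotically equal; (2) in that case any two solutions with the same data differ by $O(t^{3/2}|x|^{-4})$, which covers the endpoint $L^{3,\I}$, and the leading term of the difference can be identified; (3) for locally Lipschitz data the nonlinear part of the flow has cubic decay with no logarithm; and (4) the decay exponents for the solution, for its nonlinear part and for its difference from each Picard iterate are optimal for every $q>3$.
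\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the far field of solutions to the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\pd_tu-\De u+u\cdot\nb u+\nb p=0,\qquad \nb\cdot u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
in $\R^4_+=\R^3\times(0,\I)$. The equations are invariant under the scaling $u^\la(x,t)=\la u(\la x,\la^2t)$. A solution is self-similar (SS) if $u^\la=u$ for every $\la>0$, and discretely self-similar ($\la$-DSS) if $u^\la=u$ for one $\la>1$. The same terms are used for data. Large SS solutions were first constructed by Jia and \v Sver\'ak \cite{JS}, and large DSS solutions by Tsai \cite{Tsai} and by Bradshaw and Tsai \cite{BT1}. They underlie the approach to non-uniqueness proposed in \cite{JS2}; see \cite{HWY,CIJP} for recent work in that direction.

We work in the class $\cN(u_0)$ of global local energy solutions, and our standing assumption is that
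\begin{equation}\label{H}\tag{H}
u_0\in L^2_\uloc(\R^3)\text{ is non-zero, divergence free and $\la$-DSS for some }\la>1.
\end{equation}
Membership in $L^2_\uloc$ is part of the definition of $\cN(u_0)$, and \eqref{H} implies that $\cN(u_0)$ is non-empty \cite{BT2}. We do not require the solutions to be DSS. Kang, Miura and Tsai \cite{KMT} proved that DSS solutions are regular in a region
\[
\Om_R=\{(x,t)\in\R^4_+:|x|\ge R\sqrt t\}
\]
if $u_0$ belongs to $E^2$, the closure of $C_c^\I$ in $L^2_\uloc$. We measure decay in these regions by the scale invariant quantity
\[
m_f(R)=\esssup_{(x,t)\in\Om_R}\sqrt t\,|f(x,t)|.
\]
Thus $m_f(R)=O(R^{-a})$ means that $|f(x,t)|\lesssim\sqrt t^{\,a-1}(|x|+\sqrt t)^{-a}$ in some $\Om_{R_0}$. The Picard iterates are $P_0=e^{t\De}u_0$ and $P_{k+1}=P_0-B(P_k,P_k)$, where
\[
B(f,g)=\int_0^te^{(t-s)\De}\mathbb P\nb\cdot(f\otimes g)\,ds
\]
and $\mathbb P$ is the Leray projection. We write $\td u=u-P_0$ and $m=m_{P_0}$.

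We first recall what is known. For locally H\"older continuous data, pointwise decay goes back to \cite{JS,Tsai}, and for small smooth data Brandolese \cite{Br} found an asymptotic expansion. Rough data were treated by Bradshaw and Phelps \cite{BP1}. For DSS solutions with $u_0\in L^q_\loc(\R^3\setminus\{0\})$, $3<q\le\I$, they proved
\begin{equation}\label{known}
m_u(R)=O(R^{-\ga}),\qquad m_{u-P_k}(R)=O\big(R^{-\min\{(k+2)\ga,4\}}\big),\qquad \ga=1-\frac3q,
\end{equation}
and deduced that $m_{u-v}(R)=O(R^{-4})$ for two solutions with the same data. Related separation estimates without self-similarity are in \cite{BP2,BH}. Each Picard iterate gains the power $\ga$, so this argument gives nothing at $q=3$, which for DSS data is the case $u_0\in L^{3,\I}$. That endpoint was studied in \cite{BP3}, where the bound obtained for $m_{u-v}$ is $O(R^{-1-2\sigma})$ with $\sigma<1/2$. The same paper improves the first estimate in \eqref{known} to $o(R^{-\ga})$ for $q<\I$.

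For locally Lipschitz data the known bound is $m_{\td u}(R)=O(R^{-3}\log R)$ \cite{LMZ,BP1}. The logarithm was removed for $C^{1,1}$ data in \cite{LMZ2} and for $C^{1,\alpha}$ data in \cite{BP1}, where its necessity for Lipschitz data is left open. The same loss occurs in the recent four dimensional result \cite{LMZ3}.

Our aim is to replace the integrability hypothesis in \eqref{known} by a necessary and sufficient condition, and to decide which of these rates are sharp. For some familiar classes of data, the bounds we obtain are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{data}&m_u(R)&m_{\td u}(R)&m_{u-v}(R)\\\hline
L^{3,\I},\ E^2,\text{ or SS in }L^2_\uloc&\sim m(R)&m^2\log(1/m)&R^{-4}\\
e^\De u_0(x)=O(|x|^{-\ga}),\ 0<\ga\le1&R^{-\ga}&R^{-2\ga}&R^{-4}\\
\text{SS with }u_0|_{S^2}\in L^q,\ q>2&R^{-1+2/q}&R^{-2+4/q}&R^{-4}\\
C^{0,1}_\loc(\R^3\setminus\{0\})&R^{-1}&R^{-3}&R^{-4}
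\end{array}
\]

\bigskip
We now state the results. In Theorems \ref{thm:decay}, \ref{thm:picard} and \ref{thm:lip}, the radius $R_0$ and the implied constants depend on $u_0$ but not on the solutions. The constants may also depend on $l$, $k$ and $\ga$.

\begin{theorem}[Decay for arbitrary data]\label{thm:decay}
Assume \eqref{H} and let $u\in\cN(u_0)$.
\begin{enumerate}
\item We have $m_u(R)\to0$ as $R\to\I$ if and only if
\begin{equation}\label{D}\tag{D}
e^\De u_0(x)\to0\quad\text{as }|x|\to\I.
\end{equation}
In that case $m_u(R)/m(R)\to1$ and, for $R\ge R_0$ and every integer $l\ge0$,
\begin{equation}\label{general}
\esssup_{\Om_R}\sqrt t^{\,1+l}|\nb^lu|\lesssim m(R),\qquad
m_{\td u}(R)\lesssim m(R)^2\log\Big(e+\frac1{m(R)}\Big).
\end{equation}
\item Let $0<\ga\le1$. We have $m_u(R)=O(R^{-\ga})$ if and only if
\begin{equation}\label{Dg}\tag{D$_\ga$}
e^\De u_0(x)=O(|x|^{-\ga})\quad\text{as }|x|\to\I.
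\end{equation}
In that case, for $|x|\ge R_0\sqrt t$,
\[
|\nb^lu(x,t)|\lesssim\frac1{\sqrt t^{\,l+1-\ga}(|x|+\sqrt t)^\ga},\qquad
|\td u(x,t)|\lesssim\frac1{\sqrt t^{\,1-2\ga}(|x|+\sqrt t)^{2\ga}}.
\]
\end{enumerate}
\end{theorem}

The range of $\ga$ is complete, because $m(R)\gtrsim R^{-1}$ always holds. Data in $L^q_\loc(\R^3\setminus\{0\})$ satisfy \eqref{Dg} with $\ga=1-3/q$, and with the larger exponent $1-2/q$ if they are SS. Condition \eqref{D} holds for all data in $E^2$, and in particular for all SS data in $L^2_\uloc$. For each $\ga<1$ there are data outside $E^2$ which satisfy \eqref{Dg}, so the theorem also extends the far-field regularity result of \cite{KMT}. These facts are checked in Section \ref{sec:heat}.

The next theorem concerns the Picard iterates. When $m$ decays more slowly than every power, its first part never reaches the quartic rate. The second part restores that rate by iterating only in the far field.

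\begin{theorem}[Picard iterates and quartic separation]\label{thm:picard}
Assume \eqref{H} and \eqref{D}, and let $u,v\in\cN(u_0)$. Put $\om(R)=m(R)\log^{1/2}(e+1/m(R))$. If \eqref{Dg} holds, one may take $\om(R)=R^{-\ga}$ instead.
\begin{enumerate}
\item For $k\ge0$ and $R\ge R_0$,
\[
m_{u-P_k}(R)\lesssim\mu_k(R):=R^{-4}\sup_{1\le\rho\le R}\rho^4\om(\rho)^{k+2}.
\]
For $\om(R)=R^{-\ga}$ the right side is $R^{-\min\{(k+2)\ga,4\}}$.
\item Let $\chi$ be the characteristic function of $\Om_{R_0}$. The sequence $F_0=P_0$, $F_{k+1}=P_0-B(\chi F_k,\chi F_k)$ converges in the Koch-Tataru norm to a field $P_*$, and $m_{u-P_*}(R)\lesssim R^{-4}$ for $R\ge R_0$.
\item For $|x|\ge R_0\sqrt t$,
\begin{equation}\label{quartic}
|u-v|(x,t)\lesssim\frac{\sqrt t^{\,3}}{(|x|+\sqrt t)^4}.
\end{equation}
\end{enumerate}
\end{theorem}

The difference $u-v$ can be described more precisely. For $n\ge4$, with summation over $j$ and $l$, set
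\begin{equation}\label{Hn}
H_n(x,t)=-\sum_{|\beta|=n-4}\frac1{\beta!}\,\pd^\beta\pd_j\pd_l\frac1{4\pi|x|}\int_0^t\!\!\int_{\R^3}(-y)^\beta(u_ju_l-v_jv_l)\,dy\,ds.
\end{equation}
This function is harmonic and homogeneous of degree $1-n$ in $x\ne0$.

\begin{theorem}[Leading term of the separation]\label{thm:sep}
Assume \eqref{H} and \eqref{D}, and let $u,v\in\cN(u_0)$. Either $m_{u-v}(R)=O(R^{-n})$ for every $n$, or there is an integer $n\ge4$ such that the integrals in \eqref{Hn} converge absolutely and
\[
m_{u-v-\nb H_n}(R)=o(R^{-n}),\qquad 0<\lim_{R\to\I}R^nm_{u-v}(R)<\I.
\]
The second alternative holds with $n=4$ if and only if $\int_0^t\int(u\otimes u-v\otimes v)\,dy\,ds$ fails to be a multiple of the identity for some $t$.
\end{theorem}

Harmonic profiles of this kind were found by Brandolese and Vigneron \cite{BV} for strong solutions with well localized data; see \cite{CQX} for higher orders. Here $u$ and $v$ need not decay at any algebraic rate and may be singular inside the paraboloid.

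For Lipschitz data, the logarithm in \cite{LMZ,BP1} turns out to be unnecessary. The resulting cubic rate is optimal even for smooth data \cite{Br}.

\begin{theorem}[Lipschitz data]\label{thm:lip}
Assume \eqref{H} and $u_0\in C^{0,1}_\loc(\R^3\setminus\{0\})$. Every $u\in\cN(u_0)$ satisfies
\[
|\td u(x,t)|\lesssim\frac t{(|x|+\sqrt t)^3}\qquad\text{for }|x|\ge R_0\sqrt t.
\]
\end{theorem}

Optimality of the rates for $u$ and $\td u$ was expected in \cite{BP1} on the basis of an example for the heat equation. We prove it for Navier-Stokes flows, and for every Picard iterate. We also show that the logarithm in \eqref{general} is needed. Set $P_{-1}=0$.

\begin{theorem}[Optimality]\label{thm:opt}
Fix $\la>1$.
\begin{enumerate}
\item Let $3<q\le\I$, $k\ge-1$ and $a=\min\{(k+2)(1-3/q),4\}$. Let $\eta$ be a positive function with $\eta(R)\to0$ as $R\to\I$. There is a divergence free $\la$-DSS field $u_0\in L^q_\loc(\R^3\setminus\{0\})$ such that every $u\in\cN(u_0)$ satisfies
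\[
\limsup_{R\to\I}\frac{m_{u-P_k}(R)}{\eta(R)R^{-a}}=\I.
\]
\item There is a divergence free $\la$-DSS field $u_0\in L^{3,\I}$ such that every $u\in\cN(u_0)$ satisfies
\[
\limsup_{R\to\I}\frac{m_{\td u}(R)}{m(R)^2\log(e+1/m(R))}>0.
\]
\end{enumerate}
\end{theorem}

We do not prove that \eqref{quartic} is attained. By Theorem \ref{thm:sep}, that amounts to finding two solutions with the same data for which $H_4\not\equiv0$.

The upper bounds are proved in two steps. First we show that \eqref{D} forces $u$ to be small in the far field, although the local energy of $u_0$ need not be small there. The local dissipation is bounded, so at some early time little energy is left at high frequencies. At that time the mild formulation controls the low frequencies, and a weighted energy estimate propagates the smallness. Second, we restrict the Koch-Tataru bilinear estimate to the regions $\Om_R$. The critical drift terms, which obstruct the Picard argument in \cite{BP3}, then come with a small coefficient and can be absorbed at every decay rate up to $R^{-4}$.

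\section{Preliminaries}

\subsection{Function spaces}

We use the norms $\|f\|_{L^2_\uloc}=\sup_{x}\|f\|_{L^2(B_1(x))}$ and $\|f\|_{\cK_p}=\esssup_{t>0}t^{\frac12(1-\frac3p)}\|f(t)\|_{L^p}$. The space of divergence free test fields is $C^\I_{c,\sigma}$. The Koch-Tataru space $X$ and its Carleson part $Y$ are defined by
\[
\|f\|_Y^2=\sup_{x,r}\frac1{r^3}\int_0^{r^2}\!\!\int_{B_r(x)}|f|^2\,dy\,dt,\qquad\|f\|_X=\|f\|_{\cK_\I}+\|f\|_Y.
\]
Our main quantity is
\[
[f]_R=\|1_{\Om_R}f\|_X.
\]
It is non-increasing in $R$ and dominates $m_f(R)$. In the other direction we have the following.

\begin{lemma}\label{lem:mX}
(a) If $a>0$ and $m_f(\rho)\le M\rho^{-a}$ for $\rho\ge R$, then $[f]_R\le C_aMR^{-a}$.

(b) If $\int_{B_r(x)}|f(y,t)|^2dy\le Ar$ for all $x$, $r$ and $t\le r^2$, then $[f]_R\le C_A\,m_f(R)\log^{1/2}(e+1/m_f(R))$.
\end{lemma}
\begin{proof}
In case (a), for a.e.\ $y$,
\[
\int_0^\I1_{\Om_R}|f(y,t)|^2\,dt\le M^2\int_0^{|y|^2/R^2}t^{a-1}|y|^{-2a}\,dt=a^{-1}M^2R^{-2a}.
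\]
In case (b), the substitution $t=r^2\tau$ gives $\|1_{\Om_R}f\|_Y^2\le\int_0^1\min\{A,Cm_f(R)^2/\tau\}\,d\tau$.
\end{proof}

\subsection{Mild solutions and the Oseen tensor}

Let $G_t$ be the heat kernel. Then $B(f,g)_i(x,t)=\int_0^t\int K_{ijl}(x-y,t-s)(f_jg_l)(y,s)\,dy\,ds$, where
\[
K_{ijl}(\cdot,t)=\delta_{il}\pd_jG_t+\pd_i\pd_j\pd_l\int_t^\I G_\tau\,d\tau.
\]
Since $\int_0^\I G_\tau\,d\tau=(4\pi|x|)^{-1}$, Gaussian bounds give, for every $n\ge1$,
\begin{equation}\label{kernel}
|K(x,t)|\lesssim(|x|+\sqrt t)^{-4},\qquad\Big|K_{ijl}(x,t)-\pd_i\pd_j\pd_l\frac1{4\pi|x|}\Big|\le C_nt^{n/2}|x|^{-4-n}.
\end{equation}
For $f,g\in Y$ the integral defining $B(f,g)$ converges absolutely a.e. Koch and Tataru \cite{KT} proved that
\begin{equation}\label{KT}
\|B(f,g)\|_X\le C_0\|f\|_X\|g\|_X,\qquad\|e^{t\De}\nb h\|_X\lesssim\|h\|_{L^\I}.
\end{equation}
The fields $f$ and $g$ need not be divergence free. Also, $\|K(t)\|_{L^1}\lesssim t^{-1/2}$ and H\"older's inequality give
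\begin{equation}\label{Kato}
\|B(f,g)\|_{\cK_r}\lesssim\|f\|_{\cK_p}\|g\|_{\cK_q}\qquad\text{if }\tfrac1r=\tfrac1p+\tfrac1q\in(0,1].
\end{equation}

\subsection{Local energy solutions}

These solutions are due to Lemari\'e-Rieusset \cite{LR}. We use \cite[Definition 1.1]{BT2}, which is also the definition in \cite{BP1}. Thus $u\in\cN(u_0)$ is a distributional solution in $\R^4_+$ whose energy and dissipation are uniformly locally finite on bounded time intervals. It is weakly continuous in time and attains $u_0$ in $L^2_\loc$. Its pressure $p\in L^{3/2}_\loc$ obeys the local pressure expansion, and
\begin{equation}\label{LEI}
2\iint|\nb u|^2\phi\le\iint|u|^2(\pd_t\phi+\De\phi)+(|u|^2+2p)\,u\cdot\nb\phi\qquad\text{for }0\le\phi\in C_c^\I(\R^4_+).
\end{equation}

Under \eqref{H}, scaling shows that $u_0$ lies in the critical Morrey space:
\begin{equation}\label{Morrey}
N:=\sup_{x,r}\frac1r\int_{B_r(x)}|u_0|^2\le\la\|u_0\|_{L^2_\uloc}^2.
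\end{equation}
By Minkowski's inequality $P_0(t)$ obeys the same bound for every $t$, and $|P_0|\lesssim\sqrt{N/t}$. Hence all $P_k$ belong to $X$. The a priori estimate \cite[Lemma 2.1]{BT2}, used on balls of radius $C(1+N)r$, gives
\begin{equation}\label{apriori}
\sup_{0<t\le r^2}\int_{B_r(x)}|u|^2+\int_0^{r^2}\!\!\int_{B_r(x)}|\nb u|^2\le Ar,\qquad A=CN(1+N),
\end{equation}
for all $x$, $r$ and $u\in\cN(u_0)$. In particular $\|u\|_Y^2\le A$. If $N$ is below a universal constant, then $\|u\|_{\cK_\I}\lesssim N^{1/2}$ by \cite[Theorem 1.2]{BT2}, and therefore
\begin{equation}\label{small}
\|u\|_X\lesssim N^{1/2}.
\end{equation}

Every local energy solution is mild, that is, $u=P_0-B(u,u)$ \cite[Theorem 1.5]{BT3}. By \eqref{apriori}, $\int|u|^2(1+|y|)^{-3}dy$ is finite. The local pressure expansion therefore reduces to $p=\mathcal R_i\mathcal R_j(u_iu_j)+c(t)$, where $\mathcal R_i$ are the Riesz transforms. Adding a function of time to $p$ affects neither \eqref{NS} nor \eqref{LEI}, and we take $c=0$.

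We use the $\e$-regularity theorem of \cite{CKN,Lin} in the form recorded in \cite[Section 2.3]{BP1}. Let $Q_r=B_r(x_0)\times(t_0-r^2,t_0)$.

\begin{lemma}[$\e$-regularity]\label{lem:ereg}
There is $\e_*>0$ such that a suitable weak solution with $\e^3:=r^{-2}\int_{Q_r}(|u|^3+|p|^{3/2})<\e_*$ satisfies $\|\nb^lu\|_{L^\I(Q_{r/2})}\le C_l\e r^{-1-l}$ for all $l\ge0$.
\end{lemma}

\subsection{Estimates for the bilinear operator outside a paraboloid}

A positive function $\mu$ on $[1,\I)$ is called a \emph{rate} if
\[
\rho^4\mu(\rho)\le C_\mu R^4\mu(R)\qquad\text{for }1\le\rho\le R.
\]
For example, $R^{-a}$ is a rate for $a\le4$. Every rate satisfies $\mu(R)\gtrsim R^{-4}$. In this subsection, and whenever its lemmas are applied, $R_0$, $\rho$ and $R$ range over $\{1,2,4,\dots\}$. Upper bounds on $[f]_R$ by a rate or by a power of $R$ extend to the intermediate values of $R$ by monotonicity.

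Let $\Sigma_\rho=\Om_\rho\setminus\Om_{2\rho}$. The ball $B_{2\rho\sqrt t}$ is covered by $C\rho^3$ balls of radius $\sqrt t$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{shell}
\iint_{\Sigma_\rho\cap\{s<t\}}|f||g|\lesssim\rho^3t^{3/2}[f]_\rho[g]_\rho,\qquad
\iint_{\Om_\rho^c\cap\{s<t\}}|f||g|\lesssim\rho^3t^{3/2}\|f\|_Y\|g\|_Y.
\end{equation}

\begin{lemma}\label{lem:bil}
Let $\mu$ be a rate, $f,g\in Y$ and $R\ge2R_0$. If $[f]_\rho[g]_\rho\le M\mu(\rho)$ for $R_0\le\rho\le R/2$, then
\[
[B(f,g)]_R\le C_1C_\mu M\mu(R)+C_1R_0^3R^{-4}\|f\|_Y\|g\|_Y,
\]
with $C_1$ universal. In particular, $[f]_R[g]_R=O(\mu(R))$ implies $[B(f,g)]_R=O(\mu(R))$, and $[f]_R[g]_R\to0$ implies $[B(f,g)]_R\to0$.
\end{lemma}
\begin{proof}
By \eqref{KT}, the part of the integral over $\Om_{R/2}$ contributes at most $C_0[f]_{R/2}[g]_{R/2}\le16C_0C_\mu M\mu(R)$. If $(x,t)\in\Om_R$, $(y,s)\notin\Om_{R/2}$ and $s<t$, then $|y|\le|x|/2$. By \eqref{kernel} and \eqref{shell}, the remaining part is bounded on $\Om_R$ by
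\[
\frac{Ct^{3/2}}{|x|^4}\Big(R_0^3\|f\|_Y\|g\|_Y+M\sum_{R_0\le\rho\le R/4}\rho^3\mu(\rho)\Big).
\]
The sum is at most $C_\mu R^4\mu(R)\sum\rho^{-1}$, and Lemma \ref{lem:mX}(a) gives the estimate. For the last assertion take $\mu=1$ and $M=[f]_{R_0}[g]_{R_0}$, and let first $R$ and then $R_0$ tend to infinity.
\end{proof}

\begin{lemma}[Absorption of a critical drift]\label{lem:abs}
Let $\mu$ be a rate, and let $w,f,g\in Y$ satisfy $w=h+B(w,f)+B(g,w)$. Assume that $[w]_{R_0}<\I$, that $[h]_R\le M\mu(R)$ for $R\ge2R_0$, and that $[f]_{R_0}+[g]_{R_0}\le(2C_1C_\mu)^{-1}$. Then $[w]_R\lesssim\mu(R)$ for $R\ge R_0$. The constant depends only on $\mu$, $R_0$, $M$ and bounds for $[w]_{R_0}$ and the three $Y$ norms.
\end{lemma}
\begin{proof}
The number $S(R)=\max_{R_0\le\rho\le R}[w]_\rho/\mu(\rho)$ is finite. For $2R_0\le\rho\le R$, Lemma \ref{lem:bil} gives $[w]_\rho/\mu(\rho)\le C+\frac12S(R)$, with $C$ independent of $\rho$ and $R$. Hence $S(R)\le\max\{2C,S(R_0)\}$.
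\end{proof}

To go beyond the quartic rate we expand the kernel. For $i\ge4$ let
\[
H_i(f,g)(x,t)=\sum_{|\beta|=i-4}\frac1{\beta!}\,\pd^\beta\pd_j\pd_l\frac1{4\pi|x|}\int_0^t\!\!\int(-y)^\beta f_jg_l\,dy\,ds.
\]

\begin{lemma}\label{lem:exp}
Let $n\ge4$, $f,g\in Y$ and $b(\rho)=[f]_\rho[g]_\rho$. Assume $\sum_{\rho\ge R_0}\rho^{n-1}b(\rho)<\I$. Then the integrals in $H_i(f,g)$ converge absolutely for $4\le i\le n$, and for $R\ge2R_0$,
\begin{multline*}
\Big[B(f,g)-\sum_{i=4}^n\nb H_i(f,g)\Big]_R\le C_n\Big(b(R/2)+\frac{R_0^n}{R^{n+1}}\|f\|_Y\|g\|_Y\\
+\frac1{R^{n+1}}\sum_{R_0\le\rho\le R/4}\rho^nb(\rho)+\frac1{R^n}\sum_{\rho\ge R/2}\rho^{n-1}b(\rho)\Big).
\end{multline*}
\end{lemma}
\begin{proof}
On $\Sigma_\rho\cap\{s<t\}$ we have $|y|\le2\rho\sqrt t$, so convergence follows from \eqref{shell}. Let $T(x,y)$ be the Taylor polynomial in $y$, of degree $n-4$, of $\nb_x^3(4\pi|x-y|)^{-1}$. Then $\sum_{i=4}^n\nb H_i(f,g)=\int_0^t\int T(x,y)(f\otimes g)\,dy\,ds$. Fix $(x,t)\in\Om_R$.

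For $(y,s)\notin\Om_{R/2}$ with $s<t$, Taylor's theorem and \eqref{kernel} give
\[
|K(x-y,t-s)-T(x,y)|\le C_n(|y|+\sqrt t)^{n-3}|x|^{-n-1}.
\]
With \eqref{shell} and Lemma \ref{lem:mX}(a), this yields the second and third terms. On $\Om_{R/2}$ we treat $K$ and $T$ separately. The contribution of $K$ gives the first term, by \eqref{KT}. On $\Sigma_\rho\cap\{s<t\}$ with $\rho\ge R/2$ we have $|y|/|x|\le2\rho/R$, so $|T|\le C_n(\rho/R)^{n-4}|x|^{-4}$. This gives the last term, again by \eqref{shell} and Lemma \ref{lem:mX}(a).
\end{proof}

For a symmetric matrix $M$ we have $M_{jl}\pd_j\pd_l|x|^{-1}=(3x\cdot Mx-|x|^2\operatorname{tr}M)|x|^{-5}$. Hence
\begin{equation}\label{scalar}
\nb\big(M_{jl}\pd_j\pd_l|x|^{-1}\big)\equiv0\quad\Longleftrightarrow\quad M\text{ is a multiple of the identity.}
\end{equation}

\section{Analysis of the heat equation}\label{sec:heat}

The first lemma shows that $m$ cannot drop abruptly. This is why Theorem \ref{thm:decay} needs no assumption on the shape of the decay.

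\begin{lemma}\label{lem:heat}
Assume \eqref{H}.

(a) We have $m(R)\gtrsim R^{-1}$ and $\rho\,m(\rho)\lesssim R\,m(R)$ for $1\le\rho\le R$.

(b) Condition \eqref{D} is equivalent to $m(R)\to0$, and \eqref{Dg} is equivalent to $m(R)=O(R^{-\ga})$.
\end{lemma}
\begin{proof}
For $0<s\le t$ write $P_0(t)=G_{t-s}*P_0(s)$. We have $G_\tau(y)\lesssim|y|^{-3}$ for all $\tau$, and the Morrey bound gives $\int_{|y|<|x|/2}|P_0(y,s)|\,dy\lesssim N^{1/2}|x|^2$. Therefore
\begin{equation}\label{semigroup}
|P_0(x,t)|\le\sup_{|y|\ge|x|/2}|P_0(y,s)|+CN^{1/2}|x|^{-1}.
\end{equation}
Take $(x,t)\in\Om_\rho$ and $\sqrt s=\rho\sqrt t/(2R)$. Then $(y,s)\in\Om_R$ whenever $|y|\ge|x|/2$, so
\[
\rho\,m(\rho)\le2R\,m(R)+CN^{1/2}.
\]
Let $x\ne0$ be a Lebesgue point with $u_0(x)\ne0$. Then $R\,m(R)\ge|x||P_0(x,|x|^2/R^2)|\to|x||u_0(x)|$ as $R\to\I$. Since $m$ is non-increasing, $\inf_{R\ge1}R\,m(R)>0$. This proves (a).

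Since $P_0$ is DSS, only $t\in[1,\la^2]$ is needed to compute $m$. Taking $s=1$ in \eqref{semigroup}, we find
\[
\sup_{|y|\ge R}|e^\De u_0(y)|\le m(R)\le\la\sup_{|y|\ge R/2}|e^\De u_0(y)|+C\la N^{1/2}R^{-1},
\]
which proves (b).
\end{proof}

Let $\cA=\{1\le|x|<\la\}$.

\begin{lemma}\label{lem:classes}
Assume \eqref{H}.
\begin{enumerate}
\item Condition \eqref{D} holds if $u_0\in E^2$. This includes $u_0\in L^3(\cA)$ and all SS data.
\item If $u_0\in L^q(\cA)$ with $q>3$, then \eqref{Dg} holds with $\ga=1-3/q$. If $u_0$ is SS and $u_0|_{S^2}\in L^q(S^2)$ with $q>2$, it holds with $\ga=1-2/q$.
\item If $u_0=\curl\Psi$, where $\Psi(\la x)=\Psi(x)$ and $\Psi\in C^{0,\ga}_\loc(\R^3\setminus\{0\})$, then \eqref{Dg} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
For large $|x|$ we have $|e^\De u_0(x)|\lesssim\sup_{|y|\ge|x|/2}\|u_0\|_{L^2(B_1(y))}+|x|^{-1}$. The right side tends to zero if $u_0\in E^2$. By scaling,
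\[
\|u_0\|_{L^q(B_1(y))}\lesssim|y|^{3/q-1}\|u_0\|_{L^q(B')},
\]
where $B'$ is a ball of radius $O(1/|y|)$ centered in $\cA$. For SS data, polar coordinates give instead the bound $C|y|^{2/q-1}\|u_0\|_{L^q(S')}$, where $S'\subset S^2$ is a cap of radius $O(1/|y|)$. This proves item 2. For $q=3$ and $q=2$ respectively, the norms over $B'$ and $S'$ tend to zero, which completes item 1.

For item 3, write $e^\De u_0(x)=\int\nb G_1(x-y)\times(\Psi(y)-\Psi(x))\,dy$ and use $|\Psi(y)-\Psi(x)|\lesssim(|x-y|/|x|)^\ga$.
\end{proof}

A DSS field is in $L^{3,\I}$ if and only if it is in $L^3(\cA)$, with equivalent norms \cite{BT1}. So item 1 covers $L^{3,\I}$.

\begin{remark}
Let $0<\ga<1$ and $b=\ga/(1-\ga)$. Let $\zeta$ be a cutoff supported in the interior of $\cA$ and equal to $1$ near a point $x_0$. On $\cA$ put $\Psi=\zeta|x-x_0|^b\cos(|x-x_0|^{-b})e_3$, and extend by $\Psi(\la x)=\Psi(x)$. On $\cA$ we have $|\Psi|\lesssim|x-x_0|^b$ and $|\nb\Psi|\lesssim|x-x_0|^{-1}$. Hence $\Psi$ is locally $C^{0,\ga}$, and $u_0=\curl\Psi$ satisfies \eqref{H} and \eqref{Dg}. However,
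\[
\int_{B_1(\la^jx_0)}|u_0|^2=\la^j\int_{B_{\la^{-j}}(x_0)}|u_0|^2
\]
has a positive limit as $j\to\I$, so $u_0\notin E^2$.
\end{remark}

\section{Decay of Navier-Stokes flows with DSS data}

\subsection{Decay rates when $u_0\in L^2_\uloc$}

We begin with decay at an unspecified rate. The weighted energy below is of the type used by Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FDLR}. The separation of high and low frequencies is in the spirit of Schonbek's Fourier splitting \cite{Sch}.

\begin{proposition}\label{prop:qual}
If \eqref{H} and \eqref{D} hold, then $\sup_{u\in\cN(u_0)}[u]_R\to0$ as $R\to\I$.
\end{proposition}
\begin{proof}
In this proof constants depend only on $N$. Fix $(x_0,t_0)\in\Om_R$ and replace $u$ by
\begin{equation}\label{rescale}
\sqrt{t_0}\,u(x_0+\sqrt{t_0}\,x,t_0t),
\end{equation}
with the corresponding changes in $p$ and $P_0$. This preserves \eqref{LEI}, the number $N$, \eqref{apriori}, the mild formulation and the pressure formula. After the change,
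\begin{equation}\label{P0small}
|P_0(x,t)|\le m(R/2)/\sqrt t\qquad\text{for }|x|\le R/2,\ t\le1.
\end{equation}
Let $\varphi(x)=(1+|x|^2)^{-1}$, $E(t)=\int|u|^2\varphi\,dx$ and $D(t)=\int|\nb u|^2\varphi\,dx$. Summing \eqref{apriori} over dyadic balls gives
\begin{equation}\label{ED}
\sup_{t\le1}E(t)+\int_0^1D\,dt\lesssim1.
\end{equation}

\emph{Step 1: small energy persists.} On a unit cube, and for $t\le1$, we have $\|u\|_{L^2}\lesssim1$. The Gagliardo-Nirenberg inequality therefore gives $\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^{1/2}\|\nb u\|_{L^2}^{3/2}+\|u\|_{L^2}^2$ on the cube. We multiply by the value of $\varphi$ at the center, sum over cubes and use H\"older's inequality. Moreover $\varphi$ is a Muckenhoupt $A_{3/2}$ weight, so the Riesz transforms are bounded on $L^{3/2}(\varphi\,dx)$ \cite[Chapter V]{Stein}. We obtain
\[
\int(|u|^3+|p|^{3/2})\varphi\,dx\lesssim E^{1/4}D^{3/4}+E.
\]
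By \eqref{ED} this is integrable in time. Since $|\nb\varphi|+|\De\varphi|\lesssim\varphi$, we may use cutoffs of $\varphi$ in \eqref{LEI} and pass to the limit. For a.e.\ $0<s<t<1$,
\[
E(t)+2\int_s^tD\le E(s)+C\int_s^t(E+E^{1/4}D^{3/4}).
\]
The inequalities of Young and Gr\"onwall bound $E(t)$ and $\int_s^1D$ by $CE(s)$. Hence
\begin{equation}\label{persist}
\int_s^1\!\!\int(|u|^3+|p|^{3/2})\varphi\,dx\,dt\lesssim E(s)\qquad\text{for a.e. }s\in(0,1).
\end{equation}

\emph{Step 2: an estimate at a single time.} We claim that, for a.e.\ $s$ and all $\theta\in[s,1]$,
\begin{equation}\label{split}
E(s)\lesssim\theta D(s)+\Big(\frac s\theta\Big)^2+\int|P_0(x,s+\theta)|^2\varphi\,dx.
\end{equation}
The mild formulation gives
\[
u(s)=\big(u(s)-e^{\theta\De}u(s)\big)+P_0(s+\theta)-Z,\qquad Z=e^{\theta\De}B(u,u)(s).
\]
Because $\varphi(x+h)\lesssim(1+|h|)^2\varphi(x)$, Minkowski's inequality yields
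\[
\|u(s)-e^{\theta\De}u(s)\|_{L^2(\varphi\,dx)}\lesssim D(s)^{1/2}\int G_\theta(h)|h|(1+|h|)\,dh\lesssim(\theta D(s))^{1/2}.
\]
Since $e^{\theta\De}K(\cdot,\tau)=K(\cdot,\tau+\theta)$,
\[
|Z(x)|\lesssim\int_0^s\!\!\int\frac{|u(y,\tau)|^2}{(|x-y|+\sqrt\theta)^4}\,dy\,d\tau.
\]
Using \eqref{apriori} on the balls $B_{2^j\sqrt\theta}(x)$, $j\ge0$, we get $\|Z\|_{L^\I}\lesssim s\theta^{-3/2}$. Splitting at $|x-y|=(1+|y|)/2$ shows that
\[
\int(|x-y|+\sqrt\theta)^{-4}\varphi(x)\,dx\lesssim\theta^{-1/2}\varphi(y),
\]
so $\int|Z|\varphi\lesssim s\theta^{-1/2}$ by \eqref{ED}. Thus $\int|Z|^2\varphi\lesssim(s/\theta)^2$, and \eqref{split} follows.

\emph{Step 3: choice of the time.} Let $2\le L\le R/2$ and $\delta=e^{-L^3}/(2L)$. The interval $[\delta,1/(2L)]$ has measure $L^3$ with respect to $ds/s$. By \eqref{ED}, it contains a set of positive measure on which $sD(s)\lesssim L^{-3}$. Choose $s$ in this set so that \eqref{persist} and \eqref{split} hold, and let $\theta=Ls$. Then $\delta\le s+\theta\le1$. We estimate the last term of \eqref{split} by \eqref{P0small} for $|x|\le L$ and by the Morrey bound for $|x|>L$. This gives
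\[
\int_{3/4}^1\int_{B_{1/2}}(|u|^3+|p|^{3/2})\lesssim E(s)\lesssim\frac1L+\frac L\delta\,m(R/2)^2.
\]
By Lemma \ref{lem:heat}(b), the right side is as small as we wish if first $L$ and then $R$ are large. By Lemma \ref{lem:ereg}, so is the supremum of $|u|$ on $B_{1/4}\times(15/16,1)$. In the original variables these cylinders cover $\Om_{2R}$ as $(x_0,t_0)$ ranges over $\Om_R$. Hence $m_u(R)\to0$ uniformly in $u$. Lemma \ref{lem:mX}(b) and \eqref{apriori} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Suppose that $m_u(R)\to0$. Then $[u]_R\to0$ by Lemma \ref{lem:mX}(b), and $[B(u,u)]_R\to0$ by Lemma \ref{lem:bil}. Since $P_0=u+B(u,u)$, we get $m(R)\to0$, which is \eqref{D}.

Conversely, assume \eqref{D}, and let $\om$ be either of the functions in Theorem \ref{thm:picard}. It is non-increasing, because $s^2\log(e+1/s)$ is increasing in $s$. Lemmas \ref{lem:mX} and \ref{lem:heat} give $[P_0]_R\lesssim\om(R)$ and $\rho\,\om(\rho)\lesssim R\,\om(R)$ for $\rho\le R$. In particular $\om$, $\om^2$ and $\om^3$ are rates. By Proposition \ref{prop:qual}, Lemma \ref{lem:abs} applies to $u=P_0+B(u,-u)$ with $R_0$ independent of $u$. Together with Lemma \ref{lem:bil}, it yields
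\begin{equation}\label{main}
[u]_R\lesssim\om(R),\qquad[\td u]_R\lesssim\om(R)^2\qquad(R\ge R_0).
\end{equation}
This proves both estimates for $\td u$. It also gives $|m_u-m|\le m_{\td u}=o(m)$, uniformly in $u$, so $m_u/m\to1$. The equivalence in item 2 now follows from that in item 1 and Lemma \ref{lem:heat}(b).

It remains to bound the derivatives. Let $R$ be large and rescale as in \eqref{rescale} at a point of $\Om_{R/2}$. Then $|u|\lesssim m_u(R/4)\lesssim m(R)$ on $B_{R/4}\times(3/4,1)$. For these times write $p=p_1+p_2$, where $p_1=\mathcal R_i\mathcal R_j(1_{B_1}u_iu_j)$. We have $\|p_1(t)\|_{L^{3/2}}\lesssim m(R)^2$. On $B_{1/2}$, by \eqref{apriori} and Lemma \ref{lem:heat}(a),
\[
|\nb p_2|\lesssim\int_{|y|>1}|u|^2|y|^{-4}\,dy\lesssim m(R)^2+R^{-3}\lesssim m(R)^2.
\]
After subtracting $p_2(0,t)$ from the pressure, Lemma \ref{lem:ereg} applies on $B_{1/2}\times(3/4,1)$ with $\e\lesssim m(R)$. Scaling back gives the first estimate in \eqref{general}, and with it the derivative bounds in item 2.
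\end{proof}

\subsection{Picard iterates and separation rates}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
\emph{Part 1.} Each $\mu_k$ is a rate. Since $\om$ is a non-increasing rate, we have $\om^2\le\mu_0$, $\om\mu_k\le\mu_{k+1}$ and $\mu_k\lesssim\om$. The fields $d_k=u-P_k$ belong to $Y$ and satisfy
\begin{equation}\label{dk}
d_0=-B(u,u),\qquad d_{k+1}=-B(d_k,u)-B(P_k,d_k).
\end{equation}
By \eqref{main}, $[d_0]_R\lesssim\mu_0(R)$. If $[d_k]_R\lesssim\mu_k(R)$ for $R\ge R_0$, then $[P_k]_R\lesssim\om(R)$, and Lemma \ref{lem:bil} gives $[d_{k+1}]_R\lesssim\mu_{k+1}(R)$ for $R\ge2R_0$. For $R_0\le R<2R_0$ this bound follows from \eqref{main} and $P_{k+1}\in X$.

\emph{Part 2.} Enlarge $R_0$ so that $[P_0]_{R_0}$ and $\sup_u[u]_{R_0}$ are below a small universal constant. By \eqref{KT} and the contraction principle, $\chi F_k$ converges in $X$ to a field of norm at most $2[P_0]_{R_0}$. Hence $F_k\to P_*$ in $X$, where $P_*=P_0-B(\chi P_*,\chi P_*)$. The difference $w=u-P_*$ satisfies
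\[
w=-B((1-\chi)u,u)-B(w,\chi u)-B(\chi P_*,w).
\]
Lemma \ref{lem:bil} with $M=0$ bounds $[B((1-\chi)u,u)]_R$ by $CR^{-4}$ for $R\ge2R_0$. Lemma \ref{lem:abs} with $\mu=R^{-4}$ then gives $[w]_R\lesssim R^{-4}$.

\emph{Part 3.} The difference $w=u-v$ satisfies
\begin{equation}\label{weq}
w=-B(w,u)-B(v,w),
\end{equation}
and Lemma \ref{lem:abs} with $h=0$ gives $[w]_R\lesssim R^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Let $w=u-v$, and note that $H_i=-H_i(w,u)-H_i(v,w)$. Suppose that $[w]_R=O(R^{-n})$ for some integer $n\ge4$. We have just proved this for $n=4$. Apply Lemma \ref{lem:exp} to the two terms of \eqref{weq}. In both, $b(\rho)=o(\rho^{-n})$, so
\[
\Big[w-\sum_{i=4}^n\nb H_i\Big]_R=o(R^{-n}).
\]
In particular, for fixed $t$ the sum is $O(|x|^{-n})$ as $|x|\to\I$. Since $\nb H_i$ is homogeneous of degree $-i$, it vanishes for $i<n$. Homogeneity also gives $m_{\nb H_n}(R)=cR^{-n}$, with $0\le c<\I$. If $c>0$, the second alternative holds.

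Suppose that $c=0$. Let $\kappa=[u]_{R_1}+[v]_{R_1}$ and $S(R)=\max_{R_1\le\rho\le R}\rho^{n+1}[w]_\rho$, where $R_1$ is large and dyadic. We use Lemma \ref{lem:exp} again, with $R_1$ in place of $R_0$. Its second and fourth terms are $O(R^{-n-1})$. Its first and third terms are at most a constant, depending only on $n$, times $\kappa S(R)R^{-n-1}$. Therefore
\[
R^{n+1}[w]_R\le C+C_n'\kappa S(R)\qquad(R\ge2R_1),
\]
with $C$ independent of $R$. Choose $R_1$ so that $C_n'\kappa\le1/2$. Then $S$ is bounded, so $[w]_R=O(R^{-n-1})$. Induction on $n$ proves the dichotomy. The last assertion follows from \eqref{scalar}.
\end{proof}

\begin{remark}[Besov data]
The proofs of \eqref{quartic} and Theorem \ref{thm:sep} use only that $u$ and $v$ are mild solutions in $Y$ with the same data and that $[u]_R+[v]_R\to0$. They therefore apply, with constants depending on $u$ and $v$, to the DSS weak Besov solutions of \cite{AB} with data in $\dot B^{-1+3/q}_{q,\I}$, $3<q<\I$. This class is also studied in \cite{BP3}.

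Indeed, such a solution is suitable and is the sum of a Picard iterate in $\cK_q$ and a field in the energy class. So it lies in $L^2(0,T;L^2+L^q)\cap L^3(\delta,T;L^3+L^q)$ for $0<\delta<T<\I$. It is then mild \cite[Chapter 11]{LR}, and its pressure $\mathcal R_i\mathcal R_j(u_iu_j)$ lies in $L^{3/2}(\delta,T;L^{3/2}+L^{q/2})$. Lemma \ref{lem:ereg} and scaling give $m_u(R)\to0$. Only radii $r\in[1,\la]$ are needed to compute the $Y$ norm of a DSS field. Hence $u\in Y$, and $\|1_{\Om_R}u\|_Y\to0$ by dominated convergence.
\end{remark}

\subsection{Decay rate when $u_0\in C^{0,1}_\loc(\R^3\setminus\{0\})$}

The logarithm in earlier work comes from integrating the Oseen kernel against $P_0\cdot\nb P_0$. We avoid it by estimating the pressure directly. Its Laplacian contains only first derivatives of $P_0$.

\begin{proof}[Proof of Theorem \ref{thm:lip}]
By scaling, $|u_0|\lesssim|x|^{-1}$ and $|\nb u_0|\lesssim|x|^{-2}$, and $u_0\in W^{1,1}_\loc(\R^3)$. With $d=|x|+\sqrt s$, it follows that $|P_0(x,s)|\lesssim d^{-1}$ and $|\nb P_0(x,s)|\lesssim d^{-2}$. Write
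\[
\mathbb P\nb\cdot(P_0\otimes P_0)=P_0\cdot\nb P_0+\nb\Pi,\qquad\Pi=\mathcal R_i\mathcal R_j(P_{0,i}P_{0,j}).
\]
Since $P_0$ is divergence free, $-\De\Pi=\pd_iP_{0,j}\,\pd_jP_{0,i}$, which is $O(d^{-4})$ on $B_{d/2}(x)$. Also $\|\Pi(s)\|_{L^{3/2,\I}}\lesssim\|P_0(s)\|^2_{L^{3,\I}}\lesssim1$, so $\int_{B_{d/2}(x)}|\Pi|\lesssim d$. The interior gradient estimate for Poisson's equation gives
\[
|\nb\Pi(x,s)|\lesssim d\sup_{B_{d/2}(x)}|\De\Pi|+d^{-4}\int_{B_{d/2}(x)}|\Pi|\lesssim d^{-3}.
\]
Thus $|B(P_0,P_0)|(x,t)\lesssim\int_0^t\int G_{t-s}(x-y)(|y|+\sqrt s)^{-3}\,dy\,ds$. The region $|y|\ge|x|/2$ contributes $O(t|x|^{-3})$. In the region $|y|<|x|/2$ we use $G_{t-s}(x-y)\lesssim\sqrt t\,|x|^{-4}$ and $(|y|+\sqrt s)^{-3}\le|y|^{-2}s^{-1/2}$, and get the same bound. Hence
\begin{equation}\label{cubic}
|B(P_0,P_0)|(x,t)\lesssim t|x|^{-3}.
\end{equation}
Finally, $\td u=(u-P_1)-B(P_0,P_0)$, and $m_{u-P_1}(R)\lesssim R^{-3}$ by Theorem \ref{thm:picard} with $\ga=1$.
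\end{proof}

\section{Optimality}

The term of lowest degree in $u_0$ in the expansion of $u-P_k$ is $W_k=W_k(u_0)$, where
\[
W_{-1}=P_0,\qquad W_0=-B(P_0,P_0),\qquad W_{k+1}=-B(W_k,P_0)-B(P_0,W_k)\quad(k\ge0).
\]
It is a homogeneous polynomial of degree $k+2$ in $u_0$. By \eqref{KT} and \eqref{Kato}, it is a continuous polynomial from $L^{3,\I}$ to $X\cap\cK_4$, and $W_k(u_0)$ is a continuous function on $\R^4_+$. Further uses of \eqref{Kato} show that $W_0$ maps bounded sets of $L^{3,\I}$ to bounded sets of $\cK_2$, and that $W_k$ maps them to bounded sets of $\cK_{4/3}$ for $k\ge1$.

By \eqref{dk}, the remainders $r_k=u-P_k-W_k$ satisfy $r_{-1}=d_0$, $r_0=d_1$ and, for $k\ge0$,
\begin{equation}\label{rk}
r_{k+1}=-B(r_k,P_0)-B(P_0,r_k)-B(d_k,d_0)-B(d_0-d_k,d_k).
\end{equation}

\subsection{Two constructions}

We first show that the terms $W_k$ do not degenerate. For $k\ge2$ let
\[
\cQ_k(u_0)=P_{0,3}W_{k-1,3}-P_{0,1}W_{k-1,1},\qquad\cJ_k(\phi)=\int_0^\I\!\!\int_{\R^3}t^{-3/2}\cQ_k(\phi)\,dx\,dt,
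\]
where the second subscripts denote components.

\begin{lemma}\label{lem:nonzero}
For every $k\ge2$ there is $\phi\in C^\I_{c,\sigma}$ with $\cJ_k(\phi)\ne0$. Consequently no $W_j$ vanishes identically on $C^\I_{c,\sigma}$.
\end{lemma}
\begin{proof}
From $\|K(t)\|_{L^1}\lesssim t^{-1/2}$ and \eqref{KT},
\begin{equation}\label{Wbound}
|W_{k-1}(\phi)|\lesssim\min\big\{t^{k/2}\|\phi\|_{L^\I}^{k+1},\ t^{-1/2}\|e^{t\De}\phi\|_X^{k+1}\big\}.
\end{equation}
Hence $\cJ_k(\phi)$ converges absolutely. Since $\cJ_k$ is a polynomial, it suffices to find a complex valued $\phi$.

Consider first the periodic datum $\Phi=e^{ix_1}e_2+(e^{ix_2}+e^{-i(kx_1+x_2)})e_3$. Its heat flow is $e^{-t+ix_1}e_2+\vartheta e_3$, where
\[
\vartheta=e^{-t+ix_2}+e^{-(k^2+1)t-i(kx_1+x_2)}.
\]
Fields of the form $f(x_1,x_2,t)e_3$ are divergence free, and nothing depends on $x_3$. By induction,
\[
W_{k-1}(\Phi)=(\mathcal T^k\vartheta)e_3,\qquad\mathcal Tf=-\int_0^te^{(t-s)\De}\big(e^{-s+ix_1}\pd_2f\big)\,ds.
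\]
Put $s_0=0$, $s_{k+1}=t$ and $\tau_j=s_{j+1}-s_j$. The spatial mean of $\cQ_k(\Phi)=\vartheta\,\mathcal T^k\vartheta$ is
\[
\bar\cQ(t)=i^ke^{-2t}\int_{0<s_1<\dots<s_k<t}e^{-(s_1+\dots+s_k)}\Big(e^{-\sum_{j=0}^k\tau_j(k-j)^2}+(-1)^ke^{-\sum_{j=0}^k\tau_j(k^2+j^2)}\Big)\,ds.
\]
The integrand is positive, because $(k-j)^2\le k^2+j^2$ with strict inequality for $j>0$. So $i^{-k}\bar\cQ(t)>0$ for all $t>0$.

Write $\Phi=\curl\Psi$ with $\Psi$ a trigonometric polynomial. Fix a non-zero $\zeta\in C_c^\I$ with $\zeta\ge0$, and let $\phi_L=\curl(\zeta(\cdot/L)\Psi)$ for $L\ge1$. Given $y\in\R^3$, define $x_L(y)\in2\pi\Z^3$ by $Ly\in x_L(y)+[0,2\pi)^3$. Then
\[
L^{-3}\int\cQ_k(\phi_L)(x,t)\,dx=\int_{\R^3}\frac1{(2\pi)^3}\int_{[0,2\pi)^3}\cQ_k(\phi_L)(x_L(y)+x,t)\,dx\,dy.
\]
As $L\to\I$, $\phi_L(x_L(y)+\cdot)\to\zeta(y)\Phi$ pointwise and boundedly. The heat flow and $B$ preserve this kind of convergence on bounded time intervals. For fixed $t$, the factor $e^{t\De}\phi_L$ makes the integrand $O((1+|y|)^{-4})$ uniformly in $L$. So the last display tends to $\bar\cQ(t)\int\zeta^{k+2}$.

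By \eqref{KT} and \eqref{Wbound}, the display is also bounded by $C\min\{t^{k/2},t^{-1/2}\}$ uniformly in $L$. Dominated convergence gives
\[
L^{-3}\cJ_k(\phi_L)\to\int\zeta^{k+2}\,dy\int_0^\I t^{-3/2}\bar\cQ(t)\,dt\ne0.
\]
Finally, if some $W_j$ vanished on $C^\I_{c,\sigma}$, then so would all later ones, and $\cJ_k$ would vanish for large $k$.
\end{proof}

Next we turn test fields into DSS data. For $\phi\in C^\I_{c,\sigma}$ and $z\in\R^3$ let
\[
\phi^z(x)=\sum_{j\in\Z}\la^j\phi(\la^jx-z),\qquad\cA_z=\{\la^{-1/2}|z|\le|x|<\la^{1/2}|z|\}.
\]
We always take $|z|$ so large that $\phi(\cdot-z)$ is supported in $\la^{-1/4}|z|<|x|<\la^{1/4}|z|$. Then $\phi^z$ is divergence free, $\la$-DSS and smooth away from the origin.

\begin{lemma}\label{lem:copies}
(a) $\|\phi^z\|_{L^q(\cA)}\le C_\la|z|^{1-3/q}\|\phi\|_{L^q}$ for $3\le q\le\I$. In particular $\|\phi^z\|_{L^{3,\I}}\le C_\la\|\phi\|_{L^3}$.

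(b) For $x\in\cA_z$ and all $t>0$, $|e^{t\De}\phi^z(x)-e^{t\De}\phi(x-z)|\le C_\la\|\phi\|_{L^1}|z|^{-3}$.

(c) Let $U$ be a fixed field with $|U(x)|\lesssim|x|^{-1}$. For all $k\ge-1$ and $(x,t)\in\R^4_+$, we have $W_k(U+\phi^z)(z+x,t)\to W_k(\phi)(x,t)$ as $|z|\to\I$.
\end{lemma}
\begin{proof}
Part (a) follows by scaling, since $\phi^z=\phi(\cdot-z)$ on $\cA_z$.

The $j$th term of $\phi^z$ has $L^1$ norm $\la^{-2j}\|\phi\|_{L^1}$. For $j\ne0$, its support is at distance at least $c_\la|z|\max\{1,\la^{-j}\}$ from $\cA_z$. Using $G_t(y)\lesssim|y|^{-3}$ and summing gives (b).

Part (c) for $k=-1$ follows from (b) and $|e^{t\De}U(x)|\lesssim|x|^{-1}$. For the inductive step, let $f_z$ and $g_z$ converge pointwise and be bounded in $\cK_4\cap\cK_\I$. For each $s<t$, the spatial integral in $B(f_z,g_z)(x,t)$ converges by dominated convergence. It is bounded by
\[
\|K(t-s)\|_{L^{4/3}}\|f_z(s)\|_{L^4}\|g_z(s)\|_{L^\I}\lesssim(t-s)^{-7/8}s^{-5/8},
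\]
so the time integral converges as well. By (a), this applies to the translates of $W_k(U+\phi^z)$.
\end{proof}

\subsection{The algebraic rates}

\begin{proof}[Proof of Theorem \ref{thm:opt}, item 1]
Let $\ga=1-3/q$.

\emph{Case 1: $(k+2)\ga<4$.} Let $a'=\min\{(k+3)\ga,4\}$, so that $a'>a$. By Theorem \ref{thm:picard}, \eqref{rk} and Lemma \ref{lem:bil}, we have $[r_k]_R=O(R^{-a'})$ for all data under consideration and all solutions. Increasing $\eta$, we may assume $\eta(R)\ge R^{a-a'}$. It then suffices to find $u_0$ for which
\[
\Lambda(u_0):=\sup_{R\ge1}\frac{R^am_{W_k(u_0)}(R)}{\eta(R)}=\I.
\]
Let $V\subset L^{3,\I}$ be the Banach space of divergence free $\la$-DSS fields with the norm of $L^q(\cA)$. Suppose that $\Lambda$ is finite on $V$. It is lower semicontinuous, so by Baire's theorem it is bounded on a ball, with center $u_*$ say. For a homogeneous polynomial of degree $n=k+2$,
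\[
W_k(h)=\frac1{n!}\sum_{j=0}^n(-1)^{n-j}\binom njW_k(u_*+jh).
\]
Hence $\Lambda(h)\lesssim\|h\|_V^{k+2}$ for all $h\in V$. By Lemma \ref{lem:copies}(a), $\Lambda(\phi^z)\lesssim|z|^a$. For fixed $(x,t)$ and $R=|z+x|/\sqrt t$, this gives
\[
|W_k(\phi^z)(z+x,t)|\lesssim\eta(R)\to0\qquad\text{as }|z|\to\I.
\]
By Lemma \ref{lem:copies}(c), $W_k(\phi)=0$ for every $\phi\in C^\I_{c,\sigma}$. This contradicts Lemma \ref{lem:nonzero}.

\emph{Case 2: $(k+2)\ga\ge4$.} Here $k\ge2$. We find data, smooth away from the origin, with $\limsup R^4m_{u-P_k}(R)>0$. Let $\|f\|_{(\alpha)}=\|f\|_X+\sup_{R\ge1}R^\alpha[f]_R$. By \eqref{KT} and Lemma \ref{lem:bil} with $R_0=1$,
\begin{equation}\label{weighted}
\|B(f,g)\|_{(\min\{\alpha+\alpha',4\})}\lesssim\|f\|_{(\alpha)}\|g\|_{(\alpha')}\qquad(\alpha,\alpha'\ge0).
\end{equation}
Take $\phi$ with $\cJ_k(\phi)\ne0$. We claim that, for large $|z|$,
\begin{equation}\label{claim}
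\limsup_{R\to\I}R^4m_{W_k(\phi^z)}(R)>0.
\end{equation}
For the datum $\phi^z$, \eqref{cubic} gives $\|W_0\|_{(3)}<\I$, and then \eqref{weighted} gives $\|W_{k-1}\|_{(4)}<\I$. Lemma \ref{lem:exp} with $n=4$ shows that
\[
\Big[W_k+\nb\Big(M_{jl}(t)\,\pd_j\pd_l\frac1{4\pi|x|}\Big)\Big]_R=o(R^{-4}),\qquad M(t)=\int_0^t\!\!\int(P_0\otimes W_{k-1}+W_{k-1}\otimes P_0).
\]
If \eqref{claim} fails, then by \eqref{scalar} $M_{33}(t)=M_{11}(t)$ for all $t$. That is, $\int\cQ_k(\phi^z)\,dx=0$ for a.e.\ $t$.

The measure $t^{-3/2}\cQ_k(\phi^z)\,dx\,dt$ is invariant under $(x,t)\mapsto(\la x,\la^2t)$. It has finite total variation on $\R^3\times[1,\la^2)$, where $|\cQ_k(\phi^z)|\lesssim(1+|x|)^{-5}$. Up to a null set, this slab and $\cA_z\times(0,\I)$ are both fundamental domains for the scaling. So the failure of \eqref{claim} implies
\begin{equation}\label{vanish}
\int_0^\I t^{-3/2}\int_{\cA_z}\cQ_k(\phi^z)\,dx\,dt=0.
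\end{equation}
By Lemma \ref{lem:copies}(a), $W_{k-1}(\phi^z)$ is bounded in $\cK_{4/3}\cap\cK_\I$ uniformly in $z$. By Lemma \ref{lem:copies}(b), $e^{t\De}\phi^z$ is bounded in $L^1(\cA_z)\cap L^4(\cA_z)$ uniformly in $z$ and $t$, and differs from $e^{t\De}\phi(\cdot-z)$ by $O(|z|^{-9/4})$ in $L^4(\cA_z)$. The inner integral in \eqref{vanish} is therefore $O(\min\{t^{5/8},t^{-1/2}\})$, and by Lemma \ref{lem:copies}(c) it tends to $\int\cQ_k(\phi)\,dx$ for each $t$. So the left side of \eqref{vanish} tends to $\cJ_k(\phi)\ne0$ as $|z|\to\I$. This proves \eqref{claim}.

Fix such a $z$, and let $u_0=\e\phi^z$ with $\e>0$ small. Every $u\in\cN(u_0)$ satisfies $\|u\|_X\lesssim\e$ by \eqref{small}, and $\|u\|_{(1)}<\I$ by \eqref{main}. By \eqref{weighted}, $\|u\|_{(1)}\le C\e+C\e\|u\|_{(1)}$, so $\|u\|_{(1)}\lesssim\e$. Induction in \eqref{dk} and \eqref{rk} now gives
\[
\|d_j\|_{(\min\{j+2,4\})}\lesssim\e^{j+2},\qquad\|r_j\|_{(\min\{j+3,4\})}\lesssim\e^{j+3}.
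\]
Since $u-P_k=\e^{k+2}W_k(\phi^z)+r_k$, we conclude that $\limsup R^4m_{u-P_k}(R)\ge c\e^{k+2}-C\e^{k+3}>0$.
\end{proof}

\subsection{The logarithm at the endpoint}

We use the mechanism of Bourgain and Pavlovi\'c \cite{BoPa}, in which many lacunary high frequencies feed the same low frequency.

\begin{lemma}\label{lem:lac}
There are $x_*\in\R^3$, constants $c,C>0$ and, for all large integers $J$, fields $\psi_J\in C^\I_{c,\sigma}$ such that
\[
\|\psi_J\|_{L^3}\le C2^J,\qquad\|e^{t\De}\psi_J\|_{\cK_\I}\le C,\qquad|W_0(\psi_J)(x_*,1)|\ge cJ.
\]
\end{lemma}
\begin{proof}
All three quantities are continuous on $L^3$, so by density it suffices to find divergence free Schwartz fields. Let $\zeta\ne0$ be a real Schwartz function whose Fourier transform is supported in $B_1$, and put
\[
\psi_J=\curl\Big(\zeta\sum_{j=1}^J\cos(2^jx_1)e_3\Big).
\]
The first bound is clear. For $|\xi|\le1$ and $\nu\ge2$ we have $|\xi\pm\nu e_1|\ge\nu/2$ and $|e^{-t|\xi\pm\nu e_1|^2}-e^{-t\nu^2}|\lesssim\nu^{-1}e^{-t\nu^2/8}$. Hence, uniformly in $x$ and $J$,
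\[
e^{t\De}\psi_J=\zeta\sum_{j=1}^J2^je^{-4^jt}\sin(2^jx_1)e_2+O\Big(\sum_{j\ge1}e^{-4^jt/8}\Big).
\]
The main term is $O(t^{-1/2})$ and the error is $O(\min\{t^{-1/4},t^{-1/2}\})$. This proves the second bound.

In the integral defining $W_0(\psi_J)(x,1)$, the terms containing the error contribute $O(1)$, and so do the times $s\ge1/2$. For $s<1/2$ the kernel and its gradient are bounded. Expand the products $\sin(2^jy_1)\sin(2^ly_1)$ into cosines. Each non-constant cosine has frequency at least $2^{\max\{j,l\}-1}$, and $\int_0^\I2^{j+l}e^{-(4^j+4^l)s}ds\le1/2$. After one integration by parts in $y_1$, these cosines contribute $O(\sum_{j,l}2^{-\max\{j,l\}})=O(1)$ in total.

With $\Gamma(\cdot,\tau)=e^{\tau\De}\mathbb P(\pd_2(\zeta^2)e_2)$, what remains is
\[
W_0(\psi_J)(x,1)=-\frac12\sum_{j=1}^J\int_0^{1/2}4^je^{-2\cdot4^js}\,\Gamma(x,1-s)\,ds+O(1)=-\frac J4\,\Gamma(x,1)+O(1).
\]
Since $\pd_1\pd_2(\zeta^2)\not\equiv0$, the field $\pd_2(\zeta^2)e_2$ is not a gradient. So $\Gamma(x_*,1)\ne0$ for some $x_*$.
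\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}, item 2]
For $n\ge n_0$, with $n_0$ large, let $J_n=4^n$, $\e_n=4^{-J_n}$ and $\phi_n=\e_n\psi_{J_n}$. We choose points $z_n$ successively. Put $U_n=\sum_{l=n_0}^n\phi_l^{z_l}$ and $R_n=|z_n|/2$. If $|z_n|$ is large enough, then $R_n>n+|x_*|$ and
\begin{equation}\label{choice}
|W_0(U_n)(z_n+x_*,1)|\ge\tfrac c2J_n\e_n^2,\qquad m_{e^{t\De}U_n}(R_n)\le2C\e_n.
\end{equation}
The first inequality follows from Lemmas \ref{lem:copies}(c) and \ref{lem:lac}. For the second, $U_{n-1}$ is already fixed and contributes $O(1/R_n)$. To estimate the contribution of $\phi_n^{z_n}$, we may assume by scaling that $x\in\cA_{z_n}$. Then $\sqrt t\le2\sqrt\la$ on $\Om_{R_n}$, and Lemmas \ref{lem:copies}(b) and \ref{lem:lac} apply.

We have $\sum_{l>n}\|\phi_l\|_{L^3}\lesssim2^{-J_{n+1}}=\e_n^2$. By Lemma \ref{lem:copies}(a), $U_n$ converges in $L^{3,\I}$ to a divergence free DSS field $u_0$, and $\|u_0-U_n\|_{L^{3,\I}}\lesssim\e_n^2$. Replacing $U_n$ by $u_0$ changes the left sides in \eqref{choice} by $O(\e_n^2)$. Thus, for large $n$,
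\[
m(R_n)\lesssim\e_n,\qquad m_{W_0(u_0)}(R_n)\gtrsim J_n\e_n^2\gtrsim\om(R_n)^2,
\]
where $\om^2=m^2\log(e+1/m)$. Finally, $\td u-W_0=u-P_1$, and Theorem \ref{thm:picard} gives $m_{u-P_1}\lesssim\mu_1\lesssim\om^3=o(\om^2)$. Hence $m_{\td u}(R_n)\gtrsim\om(R_n)^2$ for large $n$.
\end{proof}

\end{document}
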